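\documentclass[prl,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}
\title{An Exactly Solvable Holographic Ferromagnet with Full Back Reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a pseudoscalar coupled to the electromagnetic field and to an axial $U(1)$ field, we construct a ghost free holographic model of the paramagnetism/ferromagnetism phase transition and solve it exactly, including the full back reaction, at any temperature, chemical potential and magnetic field. We prove that our solutions are all the static, homogeneous and isotropic black holes of the model. The Curie temperature, the spontaneous magnetization down to zero temperature, the paramagnetic susceptibility and the magnetization curve with its hysteresis are obtained in closed form. Depending on the single coupling constant, the transition is of second order, tricritical or of first order. We also prove that above the Curie point the order parameter has no growing mode at any wave number, so that no striped instability of it precedes the transition.
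\end{abstract}
\maketitle

{\emph{Introduction.}}--Holography turns questions about strongly coupled field theories into problems of classical gravity in asymptotically anti de Sitter (AdS) space-times~\cite{Maldacena,GKP,Witten}. It has provided models of superconductors~\cite{HHH}, non-Fermi liquids~\cite{LMV}, antiferromagnets~\cite{ILMS}, striped phases~\cite{DG} and metamagnets~\cite{DGSW,CPPR}.

For ferromagnetism, Cai and Yang~\cite{CY} placed a probe antisymmetric tensor field on a dyonic Reissner-Nordstr\"om-AdS (RN-AdS) black hole. They found numerically a spontaneous magnetization with exponent $1/2$, the Curie-Weiss law and a hysteresis loop. Their action was later found to contain a ghost and was replaced by that of a massive 2-form~\cite{CY2}. The latter has been studied semi-analytically near the critical point and numerically with back reaction, and the transition was always of second order~\cite{CYWZ}. Other models use an $SU(2)$ gauge field~\cite{Yokoi}, or a pseudoscalar coupled to $F\wedge F$, for which Kim, Kim, Seo and Sin computed back reacted hysteresis curves~\cite{KKSS}. In these works the ordered phase is known only numerically or near the critical point. In addition, homogeneity is an assumption, as pointed out in~\cite{CYWZ}, and a pseudoscalar coupled to $F\wedge F$ is known to be able to produce stripes~\cite{DG}.

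In this paper we give a model in which the back reacted problem is solved analytically at all temperatures and magnetic fields. We classify its homogeneous black holes, find the one of lowest free energy, and locate the first instability of the order parameter among all wave numbers. To our knowledge this has not been done for any holographic ferromagnet. The model combines three known ingredients: the mechanism of~\cite{KKSS} by which a pseudoscalar generates a magnetization, the radial profiles of exact black holes in gauged supergravity~\cite{DL,Lu,CC}, and duality rotated gauge couplings~\cite{DIT,LPP,CPPR}.

{\emph{The model.}}--In $2+1$ dimensions the magnetization is a pseudoscalar, so we introduce a bulk pseudoscalar $\phi$. Besides the electromagnetic field $F=dA$ we include an axial field $G=dC$, whose charge plays the role of the conserved spin component of an easy axis magnet. With $F_\pm=(F\pm G)/\sqrt2$, the action is
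\begin{equation}\label{action}
S=\frac14\int d^4x\sqrt{-g}\Big[R-\frac12(\partial\phi)^2+4+2\cosh\phi
-\sum_\pm\big(Z_\pm F_{\pm\mu\nu}F_\pm^{\mu\nu}-\theta_\pm F_{\pm\mu\nu}\tilde F_\pm^{\mu\nu}\big)\Big],
\end{equation}
where
\begin{equation}\label{couplings}
Z_\pm=\frac1{\cosh\phi\mp\gamma\sinh\phi},\qquad
\theta_\pm=\lambda Z_\pm\sinh\phi,\qquad
\gamma=\cos\omega,\quad\lambda=\sin\omega .
\end{equation}
The AdS radius is one, the Newton constant is $1/4\pi$, and $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$ with $\epsilon^{rtxy}=1/\sqrt{-g}$. The only parameter is $\omega\in(0,\pi/2)$, and we also write $\eta=\cos2\omega$. Since the action has two derivatives and $Z_\pm>0$ for all $\phi$, there is no ghost.

At $\omega=0$ one has the supergravity couplings $Z_\pm=e^{\pm\phi}$. The functions~\eqref{couplings} follow from these by duality rotations of the kind used in~\cite{LPP,CPPR}, except that we rotate $F_+$ and $F_-$ in opposite senses. As a result $Z_+(-\phi)=Z_-(\phi)$ and $\theta_+(-\phi)=-\theta_-(\phi)$. The action is therefore invariant under the time reversal which takes $t\to-t$ and changes the signs of $\phi$, $C_t$, $A_r$, $A_x$ and $A_y$.

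A static, homogeneous and isotropic state in an external magnetic field $B$ is described by
\begin{equation}\label{ansatz}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\Sigma\,(dx^2+dy^2),\qquad A=A_t\,dt+Bx\,dy,\qquad C=C_t\,dt,
\end{equation}
where $f,\Sigma,A_t,C_t$ and $\phi$ depend on $r$. The Maxwell equations say that $q_\pm=Z_\pm\Sigma F_{\pm rt}+\theta_\pm B/\sqrt2$ are constants. We put $q_\pm=(q\pm n)/\sqrt2$, so that $q$ and $n$ are the charge and spin densities. The gauge fields enter the other equations through the black hole potential~\cite{FGK}
\begin{equation}\label{U}
\begin{split}
U&=\sum_\pm\Big[\frac{(q_\pm-\theta_\pm B/\sqrt2)^2}{Z_\pm}+\frac{Z_\pm B^2}{2}\Big]=Q^2\cosh\phi-D\sinh\phi,\\
Q^2&=q^2+n^2+B^2,\qquad D=2q(\gamma n+\lambda B).
\end{split}
\end{equation}
Here we used $1+\lambda^2\sinh^2\phi=1/(Z_+Z_-)$. Note that $U_{\phi\phi}=U$, and that $|U_\phi|\le U$ because $|D|\le Q^2$. With a prime for $d/dr$, the equations of motion are $A_t'=U_q/2\Sigma$, $C_t'=U_n/2\Sigma$ and
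\begin{subequations}\label{eom}
\begin{align}
(\sqrt\Sigma)''&=-\tfrac14\phi'^2\sqrt\Sigma,\label{ea}\\
(\Sigma f')'&=2\Sigma(2+\cosh\phi)+2U/\Sigma,\label{eb}\\
(f\Sigma')'&=2\Sigma(2+\cosh\phi)-2U/\Sigma,\label{ec}\\
(\Sigma f\phi')'&=-2\Sigma\sinh\phi+2U_\phi/\Sigma.\label{ed}
\end{align}
\end{subequations}

{\emph{The black hole solutions and their uniqueness.}}--By a black hole we mean a solution which is smooth for $r\ge r_h$, with $\Sigma>0$ there, $f(r_h)=0$, $f'(r_h)=4\pi T>0$, and $f>0$ for $r>r_h$. Near the boundary it should have the usual AdS expansion in powers of $1/r$. For a suitable origin of $r$ this reads
\begin{equation}\label{asym}
\Sigma=r^2+O(1),\qquad f=r^2+O(1),\qquad \phi=\frac{\phi_1}{r}+\frac{\phi_2}{r^2}+O(r^{-3}).
\end{equation}
The mass squared of $\phi$ is $-2$, and we choose the quantization in which the dual operator has dimension one~\cite{KW}. Its source is then $\phi_2$, and we impose $\phi_2=0$. We will show that every such black hole is of the form
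\begin{equation}\label{sol}
\Sigma=r^2-\sigma^2,\qquad \phi=\ln\frac{r+\sigma}{r-\sigma},\qquad
f=\Sigma+\frac{Q^2-mr}{\Sigma},\qquad m\sigma=D .
\end{equation}
These are the profiles of~\cite{DL,Lu,CC}. One verifies that they solve~\eqref{eom} by using $\Sigma\cosh\phi=r^2+\sigma^2$, $\Sigma\sinh\phi=2\sigma r$ and $\Sigma\phi'=-2\sigma$. What needs a proof is that there is no other branch, which might have a lower free energy.

For an arbitrary black hole let us define
\begin{equation}
X=\sqrt\Sigma\cosh\frac\phi2,\qquad Y=\sqrt\Sigma\sinh\frac\phi2,\qquad
\Delta=\Sigma f,\qquad \zeta=\frac{(\Sigma\phi')'}{2\Sigma}.
\end{equation}
Equation~\eqref{ea} and the sum of~\eqref{eb} and~\eqref{ec} give
\begin{equation}\label{XY}
X''=\zeta Y,\qquad Y''=\zeta X,\qquad \Delta''=12X^2-4Y^2 .
\end{equation}
Next we multiply~\eqref{ed} by $\Sigma$, differentiate, and eliminate $U_{\phi\phi}=U$ with~\eqref{eb}. All the charges drop out, leaving $[\Sigma f^2(\Sigma\phi')']'=-4\Delta[(\Sigma\sinh\phi)'+\Sigma\phi']$. Since $\Sigma\sinh\phi=2XY$ and $\Sigma\phi'=2(XY'-YX')$, this is $(\Delta^2\zeta)'=-8\Delta XY'$. Regularity at the horizon then gives
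\begin{equation}\label{key}
\Delta^2\zeta=-8\int_{r_h}^r\Delta XY'\,dr .
\end{equation}
From~\eqref{XY} and~\eqref{key} we obtain $(\Delta X')''=4(\Sigma X)'+\Delta\zeta Y'$ and $(\Delta Y')''=4\Sigma Y'+\Delta\zeta X'$. Hence the functions $K=4\Sigma X-(\Delta X')'$ and $W=\Delta Y'/X$ obey
\begin{equation}\label{KWeq}
K'=-\Delta\zeta Y',\qquad (XW')'=\Big(\frac K\Delta+\frac{X'^2}{X}\Big)W .
\end{equation}
At the horizon, \eqref{ec} and~\eqref{ed} give $\Delta'X'=3\Sigma X-(XU-YU_\phi)/\Sigma$. Because $|Y|<X$ and $|U_\phi|\le U$, it follows that
\begin{equation}
K(r_h)=\Sigma X+\frac{XU-YU_\phi}{\Sigma}>0 .
\end{equation}

Suppose that $Y'(r_h)\ne0$. By the symmetry $(\phi,D)\to(-\phi,-D)$ we may take $Y'(r_h)>0$. As long as $Y'$ stays positive, \eqref{key} gives $\zeta<0$, so $K$ increases and stays positive. By~\eqref{KWeq}, $XW'$ then increases from its positive horizon value $\Delta'Y'$. Thus $W$ grows and $Y'$ can never reach zero, and we have $K,W,W'>0$ for all $r>r_h$. Moreover
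\begin{equation}
\Big(\frac{WW'}{X}\Big)'=\frac1X\Big(W'-\frac{X'}{X}W\Big)^2+\frac{KW^2}{\Delta X^2}>0 ,
\end{equation}
so $W^2$ grows at least as fast as $r^2$. But~\eqref{asym} gives $W=-\phi_2r/2+O(1)$, which is bounded when $\phi_2=0$. This is a contradiction.

Therefore $Y'(r_h)=0$. On any finite interval, \eqref{XY} and~\eqref{key} bound $|Y''(r)|$ by a constant times $\max_{[r_h,r]}|Y'|$, and the Gronwall inequality gives $Y'\equiv0$. So $Y$ is a constant $\sigma$ and $X=r$, which fixes $\Sigma$ and $\phi$. The last equation of~\eqref{XY} gives $\Delta=\Sigma^2-mr+c_0$ with constants $m$ and $c_0$. Finally \eqref{ec} and~\eqref{ed} require $c_0=Q^2$ and $m\sigma=D$, and we arrive at~\eqref{sol}.

{\emph{The free energy.}}--We parametrize the horizon by $\ell>0$ and $\psi\in\mathbb R$,
\begin{equation}
r_h=\ell c,\qquad \sigma=\ell s,\qquad c=\cosh\psi,\qquad s=\sinh\psi .
\end{equation}
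Then the entropy density is $\pi\ell^2$ and $\phi(r_h)=2\psi$. The conditions $f(r_h)=0$, $m\sigma=D$ and $f'(r_h)=4\pi T$ become
\begin{equation}\label{hor}
m\ell c=\ell^4+Q^2,\qquad m\ell s=D,\qquad 4\pi T=4\ell c-m/\ell^2 .
\end{equation}
The integrals of $\cosh\phi/\Sigma$ and $\sinh\phi/\Sigma$ from $r_h$ to infinity are $c/\ell$ and $s/\ell$. As $A_t$ and $C_t$ vanish on the horizon, the chemical potentials are
\begin{equation}\label{chem}
\mu=A_t(\infty)=\frac{cq-s(\gamma n+\lambda B)}{\ell},\qquad
\mu_n=C_t(\infty)=\frac{cn-\gamma sq}{\ell}.
\end{equation}
We fix $\mu>0$ and $\mu_n=0$, so that $B$ is the only source which is odd under time reversal.

To obtain the grand potential density $\Omega$ we add to~\eqref{action} the standard boundary term $\frac14\int\sqrt{-h}\,(2{\cal K}-4-\phi^2/2)$, where ${\cal K}$ is the trace of the extrinsic curvature. The Legendre term for our quantization is proportional to $\phi_1\phi_2$ and vanishes. By the trace of the Einstein equation and~\eqref{eb}, the integrand of~\eqref{action} is $-(\Sigma f')'+4(qA_t'+nC_t')$ on shell. Thus
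\begin{equation}\label{Omega}
\Omega=-\pi T\ell^2-\mu q-\frac14\lim_{r\to\infty}\Big[2f\Sigma'-\Sigma\sqrt f\Big(4+\frac{\phi^2}2\Big)\Big]
=\frac m2-\pi T\ell^2-\mu q .
\end{equation}

Now consider the off shell function of four independent variables
\begin{equation}\label{G4}
{\cal G}(\ell,\psi,q,n)=\frac{(\ell^4+Q^2)c-Ds}{2\ell}-\pi T\ell^2-\mu q .
\end{equation}
If we call the first term $m/2$, its stationarity conditions are exactly~\eqref{hor} and~\eqref{chem}, and its value is~\eqref{Omega}. Conversely, a stationary point with $T>0$ gives a regular black hole, because $r_h>|\sigma|$, $\Delta'(r_h)>0$ and $\Delta''=12r^2-4\sigma^2>0$ for $r\ge r_h$. The black holes at given $(T,\mu,B)$ are therefore in one to one correspondence with the stationary points of ${\cal G}$.

The function~\eqref{G4} is quadratic in $(q,n)$ with a positive Hessian. Its minimum lies at $n=\gamma qs/c$, $q=c(\mu\ell+\lambda sB)/w$, where $w=1+\lambda^2s^2$. Substituting these values we find
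\begin{equation}\label{G2}
{\cal G}(\ell,\psi)=\frac{c\ell^3}{2}-\pi T\ell^2+\frac{c}{2w}\Big(\frac{B^2}{\ell}-\mu^2\ell-2\lambda\mu Bs\Big).
\end{equation}
This is a Ginzburg-Landau free energy which involves no expansion in the order parameter, the field or the back reaction. The condition $\partial_\ell{\cal G}=0$ reads
\begin{equation}\label{Tl}
4\pi T=c\Big(3\ell-\frac{\mu^2}{w\ell}-\frac{B^2}{w\ell^3}\Big).
\end{equation}
Its right side increases with $\ell$ from $-\infty$ to $\infty$. So for each $\psi$ there is one solution $\ell$, which is the minimum in $\ell$ and increases with $T$. We denote the value of ${\cal G}$ there by $\hat{\cal G}(\psi)$. Since ${\cal G}$ is stationary on a solution, the thermodynamic magnetization is
\begin{equation}\label{M}
M=-\frac{\partial\Omega}{\partial B}\Big|_{T,\mu}=\frac cw\Big(\lambda\mu s-\frac B\ell\Big).
\end{equation}

{\emph{The spontaneous magnetization.}}--Let us first set $B=0$. Then ${\cal G}$ attains its infimum. Indeed, it takes negative values, and since $c/w$ is bounded, the inequality ${\cal G}\le-\epsilon<0$ keeps $\ell$ away from $0$ and $\infty$ and then bounds $c$. The minimizer is the dominant black hole.

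The stationary point $\psi=0$ is the RN-AdS black hole, for which
\begin{equation}\label{RN}
\ell=\ell_0(T)=\frac{2\pi T+\sqrt{4\pi^2T^2+3\mu^2}}{3},\qquad
\hat{\cal G}_{\psi\psi}=\frac{\ell_0}{2}(\ell_0^2-\eta\mu^2).
\end{equation}
If $\eta>1/3$, that is $\tan^2\omega<1/2$, it ceases to be a local minimum below
\begin{equation}\label{Tc}
T_c=\frac{\mu}{4\pi}\,\frac{3\cos2\omega-1}{\sqrt{\cos2\omega}} .
\end{equation}
For $\psi\ne0$ the condition $\partial_\psi{\cal G}=0$ is $\ell^2=\mu^2(\gamma^2-\lambda^2c^2)/w^2$. Let us introduce $u=c^2\tan^2\omega$, so that $w=\gamma^2(1+u)$ and $\ell=\mu\sqrt{1-u}/[\gamma(1+u)]$. From~\eqref{Tl}, \eqref{M} and~\eqref{G2}, all the ordered solutions are given by
\begin{equation}\label{ordered}
T=\frac{\mu}{2\pi\lambda}\,\frac{\sqrt u\,(1-2u)}{(1+u)\sqrt{1-u}},\qquad
M=\pm\frac{\mu}{\lambda}\,\frac{\sqrt{u(u-\tan^2\omega)}}{1+u},\qquad
\Omega=-\frac{\mu^3\sqrt{u(1-u)}}{2\lambda\gamma^2(1+u)^3},
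\end{equation}
with $\tan^2\omega<u<1/2$. There are none if $\tan^2\omega\ge1/2$. Otherwise the branch starts at $T_c$ with $M=0$, and it reaches $T=0$ at $u=1/2$ with the saturation magnetization $|M|=\mu\sqrt{1-2\tan^2\omega}/(3\sin\omega)$.

The order of the transition is decided by
\begin{equation}\label{slope}
\frac{d\ln T}{du}=\frac{1-7u+4u^2}{2u(1-u^2)(1-2u)},
\end{equation}
which is positive below $u_t=(7-\sqrt{33})/8$ and negative for $u_t<u<1/2$. Consider first
\begin{equation}\label{range}
\frac{7-\sqrt{33}}{8}<\tan^2\omega<\frac12 .
\end{equation}
Then $T$ decreases along the whole branch. For $T\ge T_c$ the RN-AdS black hole is the only solution. For $0<T<T_c$ there is in addition exactly one pair of solutions, exchanged by time reversal. This pair is the global minimum, because a minimum exists and $\psi=0$ is not one.

The ordered minimum is also nondegenerate. Regard $\hat{\cal G}$ as a function of $c$ and $T$, and differentiate $\hat{\cal G}_c=0$ along the branch. This gives $\hat{\cal G}_{cc}=-\hat{\cal G}_{cT}\,dT/dc>0$, since $\hat{\cal G}_{cT}=\ell^2\partial_T\ell>0$. Hence the Hessian of~\eqref{G4} is positive definite, and the ferromagnet is thermodynamically stable against fluctuations of entropy, charge and spin at all $0<T<T_c$.

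At the critical point \eqref{G2} has ${\cal G}_{cc}=\lambda^2(1+2\eta)\sqrt\eta\,\mu^3$, ${\cal G}_{c\ell}=\eta\mu^2$ and ${\cal G}_{\ell\ell}=(1+3\eta)\mu/(2\sqrt\eta)$. Using $\hat{\cal G}_{cc}={\cal G}_{cc}-{\cal G}_{c\ell}^2/{\cal G}_{\ell\ell}$ and keeping a weak field, we get
\begin{equation}\label{GL}
\begin{split}
\hat{\cal G}(\psi)-\hat{\cal G}(0)&=\frac{a_1}{2}(T-T_c)\psi^2+\frac{a_2}{4}\psi^4-\lambda\mu B\psi+\cdots,\\
a_1=\frac{4\pi\eta^2\mu^2}{1+3\eta},&\qquad
a_2=\frac{\sqrt\eta\,(1+\eta)(1+3\eta-6\eta^2)\,\mu^3}{4(1+3\eta)} ,
\end{split}
\end{equation}
with $M\simeq\lambda\mu\psi$. The coefficient $a_2$ has the sign of $\tan^2\omega-u_t$. In the range~\eqref{range} the transition is thus of second order. One has $M\propto(T_c-T)^{1/2}$, a finite jump of the specific heat, and $M\propto B^{1/3}$ at $T_c$.

At $\tan^2\omega=u_t$ the temperature still decreases along the branch, but the slope~\eqref{slope} has a simple zero at its starting point. This is a tricritical point, with $M\propto(T_c-T)^{1/4}$. For $0<\tan^2\omega<u_t$ we have $a_2<0$, so the global minimum is ordered at $T_c$ and, by continuity, somewhat above it. No ordered solution exists above $T(u_t)$. The system therefore passes to $\psi=0$ at a temperature where this is an isolated minimum, and the transition is of first order.

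{\emph{The response to the magnetic field.}}--We now take $\omega$ in the range~\eqref{range} and $B\neq0$. Since $\lambda^2c|s|<w$, \eqref{G2} implies ${\cal G}\ge{\cal G}|_{B=0}-\mu|B|/\lambda$. The infimum is then attained whenever ${\cal G}<-\mu|B|/\lambda$ somewhere. This is the case in weak fields, and as $B\to0$ the minimizer tends to the zero field minimizer with $\psi B\ge0$.

For $T>T_c$, the terms of second order in $\psi$ and $B$ are $\ell_0(\ell_0^2-\eta\mu^2)\psi^2/4-\lambda\mu B\psi+B^2/(2\ell_0)$. Minimizing in $\psi$, we obtain the susceptibility in the whole high temperature phase,
\begin{equation}\label{chi}
\chi=\frac{\partial M}{\partial B}\Big|_{B=0}=\frac{2\mu^2\sin^2\omega}{\ell_0(\ell_0^2-\mu^2\cos2\omega)}-\frac1{\ell_0}.
\end{equation}
The second term is the known diamagnetism of the dyonic RN-AdS black hole~\cite{HK}. The first dominates as $T\to T_c^+$ and gives the Curie-Weiss law with an exact Curie constant,
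\begin{equation}\label{CW}
\chi\simeq\frac{\sin^2\omega\,(1+3\cos2\omega)}{4\pi\cos^22\omega}\,\frac1{T-T_c}.
\end{equation}

The nonlinear response is explicit as well. For $B\ne0$, $\psi=0$ is not stationary. With $b=B/(\mu\ell)$, the stationarity conditions of~\eqref{G2} and the magnetization become
\begin{equation}\label{eos}
\begin{split}
\ell^2&=\frac{\mu^2}{w^2}\Big[(1-b^2)(\gamma^2-\lambda^2c^2)+\frac{2\lambda b}{s}(c^2+\gamma^2s^2)\Big],\\
4\pi T&=c\Big[3\ell-\frac{\mu^2(1+b^2)}{w\ell}\Big],\qquad B=\mu\ell b,\qquad M=\frac{\mu c}{w}(\lambda s-b).
\end{split}
\end{equation}
Letting $(\psi,b)$ run over the values with $\ell^2>0$ and $T>0$, one obtains every stable, metastable and unstable part of the curves $M(B)$.

At each $0<T<T_c$ the two zero field minima are nondegenerate. By the implicit function theorem both persist in an interval of $B$ around zero, so the magnetization depends on the history. Near $T_c$, \eqref{GL} shows that the minimum opposed to the field merges with the maximum between the two minima at the coercive field
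\begin{equation}\label{Bc}
B_c\simeq\frac{2\,[a_1(T_c-T)]^{3/2}}{\lambda\mu\sqrt{27a_2}} .
\end{equation}
The jumps at $\pm B_c$ close the hysteresis loop of a single domain.

For instance, $\omega=\pi/6$ gives $T_c=\mu/(4\sqrt2\,\pi)$ and the saturation magnetization $2\mu/(3\sqrt3)$. Close to $T_c$,
\begin{equation}
M^2\simeq\frac{\mu^2}{6}\Big(1-\frac T{T_c}\Big),\qquad
\chi^{-1}\simeq\frac{\sqrt2\,\mu}{5}\Big(\frac T{T_c}-1\Big),\qquad
B_c\simeq\frac{2\mu^2}{45}\Big(1-\frac T{T_c}\Big)^{3/2}.
\end{equation}
The first two relations are the counterparts of the numerical fits in~\cite{CY}.

{\emph{The absence of striped instabilities.}}--Next we perturb the RN-AdS black hole at $B=0$ with a wave number $k$ along $x$, for any $\omega$ with $\tan^2\omega<1/2$. We scale $r_h$ to one. Then $q=\mu/\ell_0$ and $m=1+q^2$, and $T\ge T_c$ means $\eta q^2\le1$. To the order needed, the gauge field terms in the bracket of~\eqref{action} are
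\begin{equation}
-\big(1+\tfrac12\eta\phi^2\big)F_{\mu\nu}F^{\mu\nu}-G_{\mu\nu}G^{\mu\nu}-2\gamma\phi F_{\mu\nu}G^{\mu\nu}+\lambda\phi F_{\mu\nu}\tilde F^{\mu\nu}.
\end{equation}
For $k\ne0$ we choose the gauge $C_x=g_{xy}=0$. With $\alpha=t,r$, the fields which mix with $\delta\phi=\varphi\cos kx$ are $C_\alpha\cos kx$, $\delta A_y=a\sin kx$ and the metric perturbation $dy\to dy+V_\alpha dx^\alpha\sin kx$. All amplitudes depend on $t$ and $r$. The remaining perturbations involve neither $\phi$ nor $\omega$, and are those of the ordinary Einstein-Maxwell theory and of a free Maxwell field. Up to a positive factor and total derivatives, the quadratic Lagrangian is
\begin{equation}\label{L2}
\begin{split}
L_2={}&-\frac{r^2}{2}(\partial\varphi)^2+\Big(r^2-\frac{k^2}{2}-\frac{q^2}{r^2}\Big)\varphi^2
+\frac{2}{r^2}\big(r^2G_{rt}+\gamma q\varphi\big)^2-2k^2C_\alpha C^\alpha+\frac{4\lambda qk}{r^2}\varphi a\\
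&+\frac{1}{2r^4}\big(r^4V_{rt}+4qa\big)^2-\frac{k^2r^2}{2}V_\alpha V^\alpha
-2(\partial a)^2-\Big(\frac{2k^2}{r^2}+\frac{8q^2}{r^4}\Big)a^2 ,
\end{split}
\end{equation}
where $V_{rt}=\partial_rV_t-\partial_tV_r$ and contractions use the metric $-fdt^2+dr^2/f$.

We linearize the two squares by auxiliary fields $N$ and $\Pi$, equal on shell to $r^2G_{rt}+\gamma q\varphi$ and $r^4V_{rt}+4qa$. Then $C_\alpha$ and $V_\alpha$ can be eliminated algebraically, with $C_t=f\partial_rN/k^2$ and $V_t=f\partial_r\Pi/(k^2r^2)$. They leave the kinetic terms $-2(\partial N)^2/k^2$ and $-(\partial\Pi)^2/(2k^2r^2)$. Put $z=1/r$, $\xi=r\varphi$ and $H=1-mz^3+q^2z^4$, and let a prime now mean $\partial_z$. The Lagrangian becomes ${\cal T}-{\cal E}$, with
\begin{equation}\label{TE}
\begin{split}
{\cal T}&=\int_0^1\frac{dz}{H}\Big(\frac{\dot\xi^2}{2}+\frac{2\dot N^2}{k^2}+2\dot a^2+\frac{z^2\dot\Pi^2}{2k^2}\Big),\\
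{\cal E}&={\cal E}_\Pi+\int_0^1dz\Big[\frac{H\xi'^2+(mz+k^2)\xi^2}{2}+\frac{2HN'^2}{k^2}+2N^2+2Ha'^2+2k^2a^2-4qz\xi(\gamma N+\lambda ka)\Big],
\end{split}
\end{equation}
where ${\cal E}_\Pi=\frac12\int_0^1z^2[H\Pi'^2/k^2+(\Pi-4qa)^2]\,dz\ge0$. The sources vanish when $\xi'=N'=a=z^2\Pi'=0$ at $z=0$.

To determine the sign of ${\cal E}$ we add total derivatives, in the spirit of the $S$-deformation of Kodama and Ishibashi~\cite{KI}. Define
\begin{equation}
j=\tfrac12\gamma q\,z(1-z)\,\xi,\qquad J=\tfrac12\lambda q\,(1-z^2)\,\xi .
\end{equation}
The products $jN$, $Ja$ and $z(1-z)\xi^2$ vanish at both ends of the interval. Furthermore $\gamma qz\xi+j'=\frac12\gamma q[\xi+z(1-z)\xi']$ and $\lambda qz\xi+J'=\frac12\lambda q(1-z^2)\xi'$. Completing the squares and integrating by parts, we get the identity
\begin{equation}\label{SOS}
\begin{split}
{\cal E}={\cal E}_\Pi+\int_0^1dz\Big[&\frac P2\Big(\xi'^2+\frac{k^2\xi^2}{H}\Big)+\frac{1-\eta q^2}{2}\,z\xi^2
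+\frac{2(HN'-k^2j)^2}{k^2H}+2(N-\gamma qz\xi-j')^2\\
&+\frac{2(Ha'-kJ)^2}{H}+2(ka-\lambda qz\xi-J')^2\Big],
\end{split}
\end{equation}
where
\begin{equation}
P=H-q^2(1-z)^2\big[\gamma^2z^2+\lambda^2(1+z)^2\big]=(1-\lambda^2q^2)(1-z^2)+(1-\eta q^2)z^2(1-z).
\end{equation}
The condition $\tan^2\omega<1/2$ is equivalent to $\lambda^2<\eta$. Hence for $T\ge T_c$ we have $P>0$ on $[0,1)$, and ${\cal E}>0$ for every nonzero perturbation with $k\neq0$.

A mode $\Psi e^{\Gamma t}$ with ${\rm Re}\,\Gamma>0$ which is regular on the future horizon falls off there as $(1-z)^{\Gamma/4\pi T}$. Its equations of motion imply $\Gamma^2{\cal T}[\Psi]+{\cal E}[\Psi]=0$, where the forms~\eqref{TE} are taken as Hermitian forms and the dots in ${\cal T}$ are dropped. Both are positive, so no such mode exists. A static mode with $k\ne0$ would have ${\cal E}=0$ and is excluded as well. At $k=0$ the Gauss law sets $N=0$ for a growing mode, and the decoupled field $\xi$ has the positive energy $\frac12\int(H\xi'^2+mz\xi^2)dz$.

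For $T<T_c$, on the other hand, the configuration $\xi=1$, $N=\gamma q/2$, $a=\Pi=0$ has ${\cal E}=(1-\eta q^2)/4+k^2/2$, which is negative for small $k$. It can be cut off near the horizon at arbitrarily small cost, since $H$ vanishes linearly there. So the linear instability of the order parameter begins precisely at the temperature~\eqref{Tc}, and it begins at $k\to0$.

{\emph{Summary and Discussion.}}--We have solved a ghost free holographic ferromagnet with its full back reaction. Its homogeneous black holes are exhausted by~\eqref{sol}, and their thermodynamics is contained in the elementary function~\eqref{G2}. In the range~\eqref{range}, time reversal is broken in a second order transition at the temperature~\eqref{Tc}. The spontaneous magnetization~\eqref{ordered}, the susceptibility~\eqref{chi} and the equation of state~\eqref{eos} hold arbitrarily far from the critical point. Smaller couplings give a tricritical point and a first order transition. The identity~\eqref{SOS} excludes a modulated instability of the order parameter above $T_c$.

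The angle $\omega$ has two roles. Through the term $\lambda\mu Bs$ in~\eqref{G2} it turns the condensate into a magnetization, and through $w$ it stabilizes the condensate. At $\omega=0$ the instability is of the type found by Gubser and Mitra~\cite{GM}, and~\eqref{G2} is unbounded below. Similarly, the analytically known ordered phase of the five dimensional STU model is thermodynamically unstable~\cite{Buchel}.

Let us finally state the limits of these results. The action~\eqref{action} is a bottom-up model, different from the tensor models of~\cite{CY,CY2}, and we do not claim a string embedding. For the ordered phase we have proved thermodynamic stability and dominance among homogeneous black holes, but not dynamical stability at finite $k$. A first order transition to an inhomogeneous state is also beyond a linear analysis. In a magnetic field, ${\cal G}$ tends to $-\mu|B|/\lambda$ along $\psi B\to\infty$, $\ell\propto c^{-1/2}$. Thus in strong fields the black holes~\eqref{eos} remain exact but need not be global minima. It would be interesting to study this regime, and to use the explicit backgrounds to compute the anomalous Hall effect and the collective modes of the ferromagnetic phase.

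\begin{thebibliography}{99}
\bibitem{Maldacena} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998).
\bibitem{GKP} S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, Phys.\ Lett.\ B {\bf 428}, 105 (1998).
\bibitem{Witten} E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 253 (1998).
\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, Phys.\ Rev.\ Lett.\ {\bf 101}, 031601 (2008).
\bibitem{LMV} H.~Liu, J.~McGreevy and D.~Vegh, ``Non-Fermi liquids from holography,'' arXiv:0903.2477.
\bibitem{ILMS} N.~Iqbal, H.~Liu, M.~Mezei and Q.~Si, ``Quantum phase transitions in holographic models of magnetism and superconductors,'' arXiv:1003.0010.
\bibitem{DG} A.~Donos and J.~P.~Gauntlett, ``Holographic striped phases,'' JHEP {\bf 08}, 140 (2011).
\bibitem{DGSW} A.~Donos, J.~P.~Gauntlett, J.~Sonner and B.~Withers, ``Competing orders in M-theory: superfluids, stripes and metamagnetism,'' arXiv:1212.0871.
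\bibitem{CPPR} S.~Cremonini, Y.~Pang, C.~N.~Pope and J.~Rong, ``Superfluid and metamagnetic phase transitions in $\omega$-deformed gauged supergravity,'' arXiv:1411.0010.
\bibitem{CY} R.-G.~Cai and R.-Q.~Yang, ``Paramagnetism-ferromagnetism phase transition in a dyonic black hole,'' arXiv:1404.2856.
\bibitem{CY2} R.-G.~Cai and R.-Q.~Yang, ``Antisymmetric tensor field and spontaneous magnetization in holographic duality,'' arXiv:1504.00855.
\bibitem{CYWZ} R.-G.~Cai, R.-Q.~Yang, Y.-B.~Wu and C.-Y.~Zhang, ``Massive 2-form field and holographic ferromagnetic phase transition,'' arXiv:1507.00546.
\bibitem{Yokoi} N.~Yokoi, M.~Ishihara, K.~Sato and E.~Saitoh, ``Holographic realization of ferromagnets,'' arXiv:1508.01626.
\bibitem{KKSS} K.~K.~Kim, K.-Y.~Kim, Y.~Seo and S.-J.~Sin, ``Building magnetic hysteresis in holography,'' arXiv:1902.10929.
\bibitem{DL} M.~J.~Duff and J.~T.~Liu, ``Anti-de Sitter black holes in gauged $N=8$ supergravity,'' arXiv:hep-th/9901149.
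\bibitem{Lu} H.~L\"u, ``Charged dilatonic AdS black holes and magnetic $AdS_{D-2}\times R^2$ vacua,'' arXiv:1306.2386.
\bibitem{CC} D.~D.~K.~Chow and G.~Comp\`ere, ``Dyonic AdS black holes in maximal gauged supergravity,'' arXiv:1311.1204.
\bibitem{DIT} G.~Dall'Agata, G.~Inverso and M.~Trigiante, ``Evidence for a family of $SO(8)$ gauged supergravity theories,'' arXiv:1209.0760.
\bibitem{LPP} H.~L\"u, Y.~Pang and C.~N.~Pope, ``An $\omega$ deformation of gauged STU supergravity,'' arXiv:1402.1994.
\bibitem{FGK} S.~Ferrara, G.~W.~Gibbons and R.~Kallosh, ``Black holes and critical points in moduli space,'' arXiv:hep-th/9702103.
\bibitem{KW} I.~R.~Klebanov and E.~Witten, ``AdS/CFT correspondence and symmetry breaking,'' arXiv:hep-th/9905104.
\bibitem{HK} S.~A.~Hartnoll and P.~Kovtun, ``Hall conductivity from dyonic black holes,'' arXiv:0704.1160.
\bibitem{KI} H.~Kodama and A.~Ishibashi, ``Master equations for perturbations of generalized static black holes with charge in higher dimensions,'' arXiv:hep-th/0308128.
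\bibitem{GM} S.~S.~Gubser and I.~Mitra, ``Instability of charged black holes in anti-de Sitter space,'' arXiv:hep-th/0009126.
\bibitem{Buchel} A.~Buchel, ``The ordered phase of charged ${\cal N}=4$ SYM plasma from STU,'' arXiv:2501.12403.
\end{thebibliography}

\end{document}
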